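\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Joint Distribution of Single Level Current and Curvature\\
in the Orthogonal--Unitary Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the current and the curvature of a single level is derived for large Gaussian random matrices, at any value of the flux in the orthogonal--unitary crossover and at any energy in the bulk of the spectrum. When the phase rigidity of the eigenvector is kept as a third variable, the density is an elementary function. It gives the exact interpolation between the orthogonal and unitary Zakrzewski--Delande laws, and a closed expression for the variance of the curvature. The Gaussian tail of the curvature distribution, found by Kamenev and Braun for $2\times2$ matrices, survives only as an intermediate regime at small flux. The true tail decays as the inverse fourth power, and its amplitude is calculated. It is also proved that at nonzero flux the third and higher absolute moments of the curvature diverge for every matrix size $N\geq3$.
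\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The levels of a small disordered ring move when an Aharonov--Bohm flux is threaded through it. The slope of a level is its contribution to the persistent current, and its typical curvature measures the conductance \cite{Thouless,AM}. The flux also destroys time--reversal symmetry, so that the spectral statistics pass from the Gaussian orthogonal ensemble (GOE) to the unitary one (GUE). Random matrix theory describes this crossover by the Pandey--Mehta Hamiltonian \cite{PM}
\begin{equation}
H(\alpha)=S+i\alpha A .
\label{ham}
\end{equation}
Here $S$ and $A$ are real $N\times N$ Gaussian matrices, symmetric and antisymmetric respectively, whose off--diagonal entries have unit variance. The parameter $\alpha$ is proportional to the flux \cite{DM}. The current and the curvature of a level $\epsilon(\alpha)$ are
\[
j=\frac{\partial\epsilon}{\partial\alpha},\qquad
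c=\frac{\partial^2\epsilon}{\partial\alpha^2}.
\]

Kamenev and Braun \cite{KB} calculated the distribution functions (DF's) of $j$ and $c$ for $N=2$. At small flux their curvature DF has a $c^{-1/2}$ singularity at the origin, then decays as $c^{-3}$, and ends in a Gaussian tail. They conjectured that the tails carry over to large systems. They also argued that for $\alpha\neq0$ all moments of the curvature are finite for arbitrary $N$.

Our purpose is to solve the same problem for $N\to\infty$, through the whole crossover. Consider the levels near an energy $E_0$, where the mean spacing is $\Delta$, and put
\begin{equation}
\nu=\frac{\pi}{\Delta}=\sqrt{N-E_0^2/4},\qquad t=2\alpha^2\nu^2 .
\label{nut}
\end{equation}
For a level with normalized eigenvector $\psi$, define $x$, $\kappa$ and $u$ by
\begin{equation}
j=\alpha E_0+2\alpha\nu x,\qquad c=E_0+2\nu\kappa,\qquad
u=\frac1{1-|\psi^T\psi|^2}.
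\label{scal}
\end{equation}
The terms containing $E_0$ remove the smooth expansion of the spectrum with $\alpha$. The quantity $|\psi^T\psi|^2$ is known as the phase rigidity. The main result is that
\begin{equation}
\kappa=x+\frac{\xi-x}{u},
\label{kxi}
\end{equation}
where $u\geq1$ and the real variables $x,\xi$ have the joint density
\begin{equation}
P_t(u,x,\xi)=2b_t\Big(\frac t\pi\Big)^{3/2}\sqrt u\;e^{-tu(1+x^2)}\,
\frac{(u+\omega)(\xi-x)^2+(u-3\omega)(1+x\xi)^2}{(1+\xi^2)^3}.
\label{main}
\end{equation}
The coefficients depend on $t$ only:
\begin{equation}
a_t=\int_0^1e^{ty^2}dy,\qquad b_t=e^t-a_t,\qquad
\omega=\frac3{4t}-\frac{a_t}{2b_t}.
\label{coef}
\end{equation}
One has $0<\omega<1/5$, with $\omega\to1/5$ as $t\to0$ and $\omega\to0$ as $t\to\infty$.

The most unexpected consequence concerns large curvatures. For every $t>0$,
\begin{equation}
P_t(\kappa)\sim\frac{\mathcal A(t)}{\kappa^4}\quad(|\kappa|\to\infty),\qquad
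\mathcal A(t)\sim\begin{cases}t/(5\pi),&t\to0,\\ 2/\pi,&t\to\infty,\end{cases}
\label{tail}
\end{equation}
with a strictly positive amplitude $\mathcal A(t)$. A Gaussian decay does occur at small $t$, on the scale $\kappa\sim t^{-1/2}$, but it is followed by the power law. The difference from $N=2$ is already present at $N=3$: for all $N\geq3$ and $\alpha>0$, the moment $\langle|c|^m\rangle$ is finite only if $m<3$.

Much has been learned about curvatures at the two ends of the crossover. The tails for pure symmetry were found by Gaspard {\em et al.} \cite{Gaspard}. Zakrzewski and Delande \cite{ZD} conjectured the full law $P(\kappa)\propto(1+\kappa^2)^{-1-\beta/2}$, with $\beta=1$ for GOE and $\beta=2$ for GUE. It was derived by von Oppen \cite{Oppen} and by Fyodorov and Sommers \cite{FS1}, who also treated a diffusive ring \cite{FS2}. The latter calculation is restricted to zero flux, since it uses the vanishing of all the currents.

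Inside the crossover two marginals of Eq.\ (\ref{main}) have been calculated before. Taniguchi, Hashimoto, Simons and Altshuler \cite{THSA} obtained the current DF by the supermatrix method. Van Langen, Brouwer and Beenakker \cite{LBB}, building on the work of Sommers and Iida \cite{SI}, obtained the DF of the phase rigidity. For the curvature DF at finite flux we know of no analytic result beyond $N=2$. Braun and Montambaux \cite{BM} reported Gaussian tails in a numerical study of disordered rings, and the absence of an algebraic tail has since been quoted as a feature of this crossover \cite{Mont,KZZ}. The new results here are the curvature DF, its joint law with the other two variables, and the tail and moments that follow.

The paper is arranged as follows. Section \ref{s2} reduces the problem, exactly, to the statistics of a $2\times2$ block of a resolvent. Section \ref{s3} derives Eq.\ (\ref{main}). The current and curvature DF's are treated in sections \ref{s4} and \ref{s5}, and their physical meaning in section \ref{s6}. Appendices \ref{aA} and \ref{aB} prove the lemma used in section \ref{s3}. Appendix \ref{aC} deals with the moments at finite $N$, and Appendix \ref{aD} lists the limits of pure symmetry.

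\section{The model and its reduction for a single level}
\label{s2}

The entries of $S$ and $A$ on and above the diagonal are independent centered Gaussian variables, with
\[
\langle S_{kl}^2\rangle=1+\delta_{kl},\qquad \langle A_{kl}^2\rangle=1-\delta_{kl}.
\]
For $N=2$ this is the model of Ref.\ \cite{KB} with $v=1$. We take $\alpha>0$ and $n\equiv N-2\geq1$. Then $H$ has a density on the space of Hermitian matrices, and its levels are almost surely simple. A bar denotes complex conjugation. All formulas of this section are exact.

Mark one level $E$, with eigenvector $\psi$, and let $H_\perp$ be the restriction of $H$ to the orthogonal complement of $\psi$. By Weyl's integration formula \cite{Mehta}, the flat measure on Hermitian matrices with a marked level is
\begin{equation}
\text{const}\times\det(E-H_\perp)^2\,dE\,d\psi\,dH_\perp ,
\label{weyl}
\end{equation}
where $d\psi$ is uniform on the unit sphere. Perturbation theory gives
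\begin{equation}
j=i\psi^\dagger A\psi,\qquad
c=2(A\psi)_\perp^\dagger(E-H_\perp)^{-1}(A\psi)_\perp .
\label{pert}
\end{equation}

The ensemble and the quantities $u,j,c$ are invariant under real rotations. As in Refs.\ \cite{French,LBB}, we use a rotation and a choice of phase to write
\[
\psi=e_1\cos\theta+ie_2\sin\theta,\qquad r=\cos2\theta,\qquad q=\sin2\theta,\qquad 0<\theta<\frac\pi4 .
\]
Thus $\psi^T\psi=r$ and $u=q^{-2}$. Under $d\psi$, the numbers $\cos^2\theta$ and $\sin^2\theta$ are the eigenvalues of a real $2\times2$ Wishart matrix with $N$ degrees of freedom, divided by its trace. Hence $d\psi$ induces a measure proportional to $q^{N-3}r\,dr$, that is, to $q^{N+1}du$.

An orthonormal basis of the complement of $\psi$ consists of $\chi=i(\bar\psi-r\psi)/q$ and $e_3,\ldots,e_N$. Let $H'$ be the block of $H$ on $e_3,\ldots,e_N$, and put
\[
G=(E-H')^{-1},\qquad d=\det(E-H'),\qquad
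z_k=A_{k1}\cos\theta+iA_{k2}\sin\theta\quad(k\geq3).
\]
From $\bar H\bar\psi=E\bar\psi$ and $H-\bar H=2i\alpha A$ it follows that $(E-H)\chi=(2\alpha/q)A\bar\psi$. Using also $\psi^TA\psi=0$, one finds in this basis
\begin{equation}
E-H_\perp=\begin{pmatrix}2\alpha j/q^2&\;2\alpha z^T/q\\ 2\alpha\bar z/q&\;E-H'\end{pmatrix},
\qquad (A\psi)_\perp=\begin{pmatrix}rj/q\\ z\end{pmatrix}.
\label{block}
\end{equation}
The Schur complement formula now gives
\begin{align}
\det(E-H_\perp)&=\frac{4\alpha^2}{q^2}\,d\,\Big(\frac j{2\alpha}-z^TG\bar z\Big),
\label{det}\\
\frac c2&=z^\dagger Gz+\frac{|rj/(2\alpha)-z^TGz|^2}{j/(2\alpha)-z^TG\bar z}.
\label{curv}
\end{align}
Equation (\ref{block}) also shows that $dH_\perp\propto q^{-N}dj\,dH'\prod_{k\geq3}dA_{k1}dA_{k2}$.

It remains to express the Gaussian weight in these variables. One has $j=-qA_{12}$, and the equation $H\psi=E\psi$ reads
\begin{gather*}
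S_{12}=0,\qquad S_{11}=E+\alpha A_{12}\tan\theta,\qquad S_{22}=E+\alpha A_{12}\cot\theta,\\
S_{k1}=\alpha A_{k2}\tan\theta,\qquad S_{k2}=-\alpha A_{k1}\cot\theta\qquad(k\geq3).
\end{gather*}
The weight of $H$ is therefore that of $H'$ multiplied by
\[
\exp\Big[-\frac{E^2}2+\alpha Euj-\frac{\lambda uj^2}2
-\frac12\sum_{k\geq3}(\beta_1A_{k1}^2+\beta_2A_{k2}^2)\Big],
\]
where
\[
\lambda=1+\alpha^2(2u-1),\qquad \beta_1=1+\alpha^2\cot^2\theta,\qquad \beta_2=1+\alpha^2\tan^2\theta .
\]
The last sum in the exponent allows us to write
\[
z=W\zeta,\qquad \zeta=(\beta_1^{-1/2}\cos\theta,\;i\beta_2^{-1/2}\sin\theta)^T,
\]
where $W$ is a real $n\times2$ matrix of independent standard Gaussian variables. The powers of $q$ combine to $q^{N+1}q^{-N}q^{-4}=u^{3/2}$. For any interval $I$ and any nonnegative function $f$ of $(u,j,c)$ we obtain
\begin{multline}
\Big\langle\sum_{\epsilon\in I}f\Big\rangle=\text{const}\times\int_IdE\,e^{-E^2/2}\int_1^\infty du\int_{-\infty}^\infty dj\;
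\frac{u^{3/2}e^{\alpha Euj-\lambda uj^2/2}}{(\beta_1\beta_2)^{n/2}}\\
\times\Big\langle d^2\Big(\frac j{2\alpha}-z^TG\bar z\Big)^2f\Big\rangle .
\label{exact}
\end{multline}
The constant is positive and depends only on $N$ and $\alpha$. On the right, $c$ is given by Eq.\ (\ref{curv}). The average there is over $W$ and over an independent $n\times n$ matrix $H'$ of the ensemble (\ref{ham}).

\section{Joint distribution function}
\label{s3}

We can now state the result precisely.

\begin{theorem}
\label{t1}
Let $N\to\infty$ with $\limsup|E_0|/\sqrt N<2$ and $2\alpha^2\nu^2\to t\in(0,\infty)$. Let $I$ be an interval centered at $E_0$, with $|I|\sqrt N\to\infty$ and $|I|/\sqrt N\to0$. Let $f(u,x,\kappa)$ be continuous, with $|f|\leq C(1+\kappa^2)(u+|x|)^p$ for some $C,p$. Then
\[
\frac{\langle\sum_{\epsilon\in I}f(u,x,\kappa)\rangle}{\langle\sum_{\epsilon\in I}1\rangle}
\longrightarrow
\int f\Big(u,x,x+\frac{\xi-x}u\Big)P_t(u,x,\xi)\,du\,dx\,d\xi ,
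\]
where $P_t$ is given by Eq.\ (\ref{main}).
\end{theorem}

The conditions on $I$ say that it contains many levels, but a small fraction of the spectrum. The allowed growth of $f$ covers the variance of the curvature and all the moments of the current. In the proof, $C$ denotes constants independent of $N$.

{\em The scalar weight.} One has $\beta_1\beta_2=(1-\alpha^2)^2(1+s)$, where $s=4\alpha^2u/(1-\alpha^2)^2$. Up to a constant, the fraction in the first line of Eq.\ (\ref{exact}) is
\[
\pi_N=u^{3/2}(1+s)^{-n/2}e^{\alpha Euj-\lambda uj^2/2}.
\]
Insert $j=\alpha E_0+2\alpha\nu x$. For fixed $u$ and $x$, uniformly in $E\in I$,
\begin{equation}
\pi_N\to u^{3/2}e^{-tu(1+x^2)} .
\label{prior}
\end{equation}
To bound $\pi_N$, complete the square in $j$. The inequalities $\lambda u\geq1$ and $\ln(1+s)\geq2s/(2+s)\geq4\alpha^2u/\lambda$ give
\begin{equation}
\pi_N\leq u^{3/2}(1+s)^{-(n/2-E^2/8)}e^{-(j-\alpha E/\lambda)^2/2}
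\leq C_k\,u^{-k}e^{-tx^2/2}
\label{dom}
\end{equation}
for any fixed $k$ and large $N$. The second step uses that $\alpha E$ is bounded, that $n/2-E^2/8\sim\nu^2/2$, and that $(1+y/m)^{-m}$ decreases with $m$ for $y>0$.

{\em The resolvent block.} The matrices $H'$ and $W$ enter Eq.\ (\ref{exact}) only through $d$ and the Hermitian $2\times2$ matrix
\[
g=\frac1\nu W^TGW-\eta,\qquad \eta=\frac{E_0}{2\nu}=O(1).
\]
Collect the six real quantities contained in $d$, $dg$ and $d\det g$ into a vector $X=(T,R)\in\mathbb C\times\mathbb R^4$:
\begin{equation}
T=d\,(1-\det g+i\tr g),\qquad R_0=d\,(1+\det g),\qquad R_k=d\tr(\sigma_kg).
\label{TR}
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $dg$ stands for the product of $d$ and $g$. One checks that $|T|^2=|R|^2=d^2\det(1+g^2)$. Thus $X/|T|$ lies on the compact manifold $S^1\times S^3$. Define a measure $\mu_N$ on this manifold by
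\begin{equation}
\int\Phi\,d\mu_N=\frac{\int_IdE\,e^{-E^2/2}\langle\Phi(X)\rangle}{\int_IdE\,e^{-E^2/2}\langle d^2\rangle},
\label{mu}
\end{equation}
where $\Phi$ is extended as a positively homogeneous function of degree two.

\begin{lemma}
\label{l1}
The total masses of the $\mu_N$ are bounded. Every weak limit point $\mu$ is the product of the uniform distribution of $T\in S^1$ and a measure on $R\in S^3$. Its moments $m_{kl}=\int R_kR_l\,d\mu$ vanish for $k\neq l$ and satisfy
\begin{equation}
m_{00}=m_{11}=m_{33},\qquad \int d\mu+2m_{00}=8,\qquad m_{00}-m_{22}=8\omega .
\label{mom}
\end{equation}
\end{lemma}

The proof is given in Appendices \ref{aA} and \ref{aB}. The lemma does not determine $\mu$. We shall see, however, that the curvature DF depends on nothing else about it.

Let $Q=(\bar\zeta,\zeta)$, and let $Q_0$ be the same $2\times2$ matrix with $\beta_1=\beta_2=1$. Then $|\det Q_0|=q$ and
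\begin{equation}
\begin{aligned}
Q_0^\dagger Q_0&=1+r\sigma_1,&\qquad Q_0^\dagger\sigma_1Q_0&=-q\sigma_2,\\
Q_0^\dagger\sigma_2Q_0&=-q\sigma_3,& Q_0^\dagger\sigma_3Q_0&=r+\sigma_1 .
\end{aligned}
\label{Q0}
\end{equation}
In the variables (\ref{scal}), Eq.\ (\ref{curv}) states that $\kappa$ is the root of
\[
L_N(\kappa)=d\,\det\left[\begin{pmatrix}x&rx\\ rx&\kappa\end{pmatrix}
-Q^\dagger gQ+\eta\,(Q_0^\dagger Q_0-Q^\dagger Q)\right]\equiv\kappa B_N-B_N' .
\]
Both $B_N$ and $B_N'$ are linear forms in $X$, with coefficients bounded by $C(1+x^2)$. Moreover $B_N=d\,[j/(2\alpha)-z^TG\bar z]/\nu$. The average in Eq.\ (\ref{exact}) is therefore $\nu^2$ times the average of $B_N^2f(u,x,B_N'/B_N)$. This function of $X$ is homogeneous of degree two, and is bounded by $C|T|^2(u+|x|)^{p+4}$.

For fixed $u$ and $x$ one has $Q\to Q_0$, so the forms converge. Call the limit $L=\kappa B-B'$, and substitute $\kappa=r^2x+q^2\xi$, which is Eq.\ (\ref{kxi}). Expanding the determinant with the help of Eq.\ (\ref{Q0}), one finds
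\begin{align}
\frac{2L}{q^2}&=(x\xi-1)\Re T-(\xi+x)\Im T+(x\xi+1)R_0-(\xi-x)(rR_3-qR_2)\nonumber\\
&=\xi\Re w-\Im w,
\label{L}
\end{align}
where
\[
w=(x+i)T+(x-i)\bar\varrho,\qquad \varrho=R_0+i(rR_3-qR_2).
\]
On $S^1\times S^3$ one has $|\varrho|\leq1$. With $\varphi=\arg w$ taken modulo $\pi$, the root of $L$ and its weight are
\begin{equation}
\xi=\tan\varphi,\qquad B^2=\tfrac14|w|^2\cos^2\varphi .
\label{root}
\end{equation}

For each $R$, at most two values of $T$ give $B=0$. Hence the set $\{B=0\}$ is $\mu$--null. Away from it, $B_N^2f(u,x,B'_N/B_N)$ converges locally uniformly. Along a subsequence with $\mu_N\to\mu$, Eqs.\ (\ref{prior}) and (\ref{dom}) and dominated convergence show that the right side of Eq.\ (\ref{exact}), divided by a factor independent of $f$, tends to
\begin{equation}
\int du\,dx\;u^{3/2}e^{-tu(1+x^2)}\int B^2f(u,x,r^2x+q^2\xi)\,d\mu .
\label{lim}
\end{equation}

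{\em The angular average.} We need the distribution of $\varphi$ with the weight $|w|^2$. Its Fourier coefficients are the averages of
\[
|w|^2e^{2ik\varphi}=\frac{w^{k+1}}{\bar w^{\,k-1}}
=T^{k-1}\frac{[(x+i)T+(x-i)\bar\varrho\,]^{k+1}}{[x-i+(x+i)\varrho T]^{k-1}} .
\]
For $k\geq1$ and $|\varrho|<1$ the last expression is analytic in $|T|\leq1$. Its average over the circle is then its value at $T=0$. This value is $(x-i)^2\bar\varrho^2$ for $k=1$, and zero for every $k\geq2$. The case $|\varrho|=1$ follows by continuity. For $k=0$ the average is $(1+x^2)(1+|\varrho|^2)$.

Only second moments of $R$ are left, and Lemma \ref{l1} gives
\[
\int(1+|\varrho|^2)\,d\mu=8\Big(1-\frac\omega u\Big),\qquad \int\varrho^2d\mu=\frac{8\omega}u .
\]
The image of $|w|^2d\mu$ on $-\pi/2<\varphi<\pi/2$ is thus
\[
\frac8\pi\Big\{\Big(1-\frac\omega u\Big)(1+x^2)+\frac{2\omega}u\Re\big[(x+i)^2e^{2i\varphi}\big]\Big\}d\varphi .
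\]
To pass to $\xi$, use Eq.\ (\ref{root}) together with
\[
\cos^2\varphi\,d\varphi=\frac{d\xi}{(1+\xi^2)^2},\qquad
(x+i)e^{i\varphi}=\frac{x-\xi+i(1+x\xi)}{\sqrt{1+\xi^2}} .
\]
The image of $B^2d\mu$ becomes
\begin{equation}
\frac2{\pi u}\,\frac{(u+\omega)(\xi-x)^2+(u-3\omega)(1+x\xi)^2}{(1+\xi^2)^3}\,d\xi .
\label{image}
\end{equation}
This is the same for every limit point $\mu$, so the whole sequence converges. Equations (\ref{lim}) and (\ref{image}) give Eq.\ (\ref{main}) up to its normalization. The latter is verified in Eq.\ (\ref{rig}) below, which completes the proof of Theorem \ref{t1}.

\section{Distribution function of the current}
\label{s4}

The integrals over $\xi$ are elementary:
\begin{equation}
\int\xi^kP_t\,d\xi=\frac{b_tt^{3/2}}{\sqrt\pi}\sqrt u\,e^{-tu(1+x^2)}\times
\begin{cases}
u(1+x^2)-2\omega,&k=0,\\
-2\omega x,&k=1,\\
u(1+x^2)-2\omega x^2,&k=2 .
\end{cases}
\label{ximom}
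\end{equation}
Integrating the first line over $x$ and using Eq.\ (\ref{coef}), one gets
\begin{equation}
P_t(u)=e^{-tu}\,[\,b_t(tu-1)+ta_t\,]=-\frac{\partial}{\partial u}\big[e^{-tu}(a_t+b_tu)\big].
\label{rig}
\end{equation}
The integral over $u\geq1$ equals $e^{-t}(a_t+b_t)=1$, as required. Equation (\ref{rig}) is the phase rigidity DF of Ref.\ \cite{LBB}, in whose notation $\rho=1-1/u$ and $\alpha^2=t$.

Integrating instead over $u$, with one integration by parts, gives the current DF
\begin{equation}
P_t(x)=\frac1{\sqrt\pi}\left[a_t\,\frac{\Gamma\big(\frac32,t(1+x^2)\big)}{(1+x^2)^{3/2}}
+b_t\sqrt t\,e^{-t(1+x^2)}\right],
\label{px}
\end{equation}
where $\Gamma(s,y)=\int_y^\infty v^{s-1}e^{-v}dv$. This is the marginal first calculated in Ref.\ \cite{THSA}. It has no singularity at $x=0$, unlike the $2\times2$ result. For $t\ll1$ it decays as $1/(2|x|^3)$ in the range $1\ll|x|\ll t^{-1/2}$. Its far tail is Gaussian, as in Ref.\ \cite{KB}. In terms of the exponential integrals $\mathrm E_k(t)=\int_1^\infty u^{-k}e^{-tu}du$, its variance is
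\begin{equation}
\langle x^2\rangle=\frac{a_t}2\,\mathrm E_1(t)+\frac{b_te^{-t}}{2t}.
\label{x2}
\end{equation}

\section{Distribution function of the curvature}
\label{s5}

By Eq.\ (\ref{kxi}), the joint DF of the current and the curvature, and the curvature DF itself, are
\begin{equation}
P_t(x,\kappa)=\int_1^\infty P_t\big(u,x,x+u(\kappa-x)\big)\,u\,du,\qquad
P_t(\kappa)=\int P_t(x,\kappa)\,dx .
\label{pk}
\end{equation}
Since $\omega<1/5$, Eqs.\ (\ref{main}) and (\ref{ximom}) bound the conditional density of $\xi$:
\begin{equation}
P_t(\xi\,|\,u,x)\leq\frac4{\pi(1+\xi^2)^2}.
\label{cond}
\end{equation}
In particular $P_t(\kappa)\leq4\langle u\rangle/\pi$, so the $c^{-1/2}$ singularity of the $2\times2$ model is absent.

{\em Variance.} The function $P_t(\kappa)$ is even. Combining the three lines of Eq.\ (\ref{ximom}), one finds that $\int\kappa^2P_t\,d\xi$ equals the prefactor of that equation multiplied by
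\[
(u-2)x^2(1+x^2)+\frac{(1+x^2)^2}u-2\omega x^2 .
\]
The Gaussian integral over $x$ leaves
\[
\langle\kappa^2\rangle=tb_t\int_1^\infty\Big[\frac1{2t}+\Big(1-\frac1t+\frac{a_t}{2tb_t}\Big)\frac1u
+\Big(\frac1t-\frac3{2t^2}\Big)\frac1{u^2}+\frac3{4t^2u^3}\Big]e^{-tu}du .
\]
With $k\mathrm E_{k+1}=e^{-t}-t\mathrm E_k$ this reduces to
\begin{equation}
\langle\kappa^2\rangle=\Big(\frac{e^t}2+\frac{3tb_t}8\Big)\mathrm E_1(t)+\frac{5(t-1)}{8t}\,b_te^{-t}.
\label{k2}
\end{equation}
If $\gamma$ denotes Euler's constant, the limiting forms are
\begin{equation}
\langle\kappa^2\rangle=\begin{cases}
\frac12\ln(1/t)-\frac12\gamma-\frac5{12}+O(t\ln t),&t\to0,\\[2pt]
1-t^{-1}+O(t^{-2}),&t\to\infty .
\end{cases}
\label{k2as}
\end{equation}
The variance is thus not monotonic in the flux. It diverges in the GOE limit, but approaches its GUE value from below.

{\em The far tail.} Let $|\kappa|\to\infty$ in Eq.\ (\ref{pk}), so that $\xi\sim u\kappa$. Because $|\kappa|\leq|x|+|\xi|$, one has $\kappa^4/(1+\xi^2)^2\leq C(1+x^4)$, and the limit may be taken under the integrals. Thus $\kappa^4P_t(\kappa)$ tends to
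\begin{align}
\mathcal A(t)&=\frac{2tb_t}\pi\int_1^\infty\Big(u+\omega+\frac{u-3\omega}{2tu}\Big)\frac{e^{-tu}}{u^3}\,du\nonumber\\
&=\frac{b_t}\pi\big[\,2t\,\mathrm E_2(t)+(1+2\omega t)\,\mathrm E_3(t)-3\omega\,\mathrm E_4(t)\big].
\label{amp}
\end{align}
The integrand is positive. For $t\to0$ one has $b_t\sim2t/3$, and the last bracket tends to $1/2-1/5=3/10$. For $t\to\infty$ one has $b_t\sim e^t$ and $\mathrm E_k\sim e^{-t}/t$. This proves Eq.\ (\ref{tail}).

{\em The Gaussian regime.} Now let $t\to0$ and look at the scale $\kappa\sim t^{-1/2}$. By Eq.\ (\ref{cond}), for any fixed $\delta>0$ the event $|\xi|>\delta/\sqrt t$ has probability $O(t^{3/2})$. To order $t$ we may therefore replace $\kappa$ by $(1-1/u)x$.

Put $y=\sqrt t\,x$. By Eq.\ (\ref{ximom}), the density of $(u,y)$ divided by $t$ tends to $(2/3)\pi^{-1/2}u^{3/2}y^2e^{-uy^2}$. It is dominated by $Cu^{3/2}(1+y^2)e^{-uy^2}$, which is integrable away from $y=0$. Changing from $y$ to $k=(1-1/u)y$, we obtain for every $k_0>0$
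\begin{equation}
\lim_{t\to0}\frac1t\,\mathrm{Prob}\Big(\kappa>\frac{k_0}{\sqrt t}\Big)=\int_{k_0}^\infty\Psi(k)\,dk,\qquad
\Psi(k)=\frac{2k^2}{3\sqrt\pi}\int_1^\infty h^{3/2}e^{-k^2h}du,
\label{psi}
\end{equation}
where $h=u^3/(u-1)^2$. For small $k$ the integral comes from large $u$. For large $k$ it comes from the minimum of $h$ at $u=3$, where $h=27/4$ and $h''=9/8$. Hence
\begin{equation}
\Psi(k)\sim\begin{cases}1/(2k^3),&k\to0,\\ 9\sqrt3\,k\,e^{-27k^2/4},&k\to\infty .\end{cases}
\label{psias}
\end{equation}
These are the large--$N$ counterparts of the cubic and Gaussian regimes of Ref.\ \cite{KB}.

\section{Discussion of the results}
\label{s6}

Let $\phi$ be the flux in units of $\Phi_0/2\pi$, and take $E_0=0$ for brevity. Following Ref.\ \cite{KB}, we fix the ratio $\alpha/\phi$ by equating the mean modulus of $\partial^2\epsilon/\partial\phi^2$ at zero flux to the Thouless energy $E_c$. In the GOE limit $\langle|\kappa|\rangle=1$ (Appendix \ref{aD}), so $E_c=2\nu\alpha^2/\phi^2$. The dictionary is then
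\begin{equation}
\frac{\partial\epsilon}{\partial\phi}=E_c\,\phi\,x,\qquad
\frac{\partial^2\epsilon}{\partial\phi^2}=E_c\,\kappa,\qquad
t=\frac{\pi E_c\phi^2}\Delta=\frac\pi2\Big(\frac\phi{\phi_c}\Big)^2,
\label{dict}
\end{equation}
with the correlation flux $\phi_c=\sqrt{\Delta/(2E_c)}$. No free parameter remains. At small flux the mean square curvature grows as $E_c^2\ln(\phi_c/\phi)$, so the $2\times2$ model overestimates the coefficient of the logarithm by a factor $6/\pi$. At large flux Eq.\ (\ref{x2}) gives $\langle(\partial\epsilon/\partial\phi)^2\rangle=E_c\Delta/(2\pi)$, which is the ratio found in Ref.\ \cite{FS2}.

Why does the $2\times2$ model miss the far tail? For $N=2$ and $\alpha\neq0$, two levels can meet only if $H$ is a multiple of the identity. Then $A=0$, so the matrix element in Eq.\ (\ref{pert}) vanishes together with the gap. With a third level present, a degeneracy no longer forces that matrix element to vanish. The argument for general $N$ in Appendix A of Ref.\ \cite{KB} uses a two--level form of the gap, and so leaves these events out.

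In Eq.\ (\ref{kxi}) the two effects are separated. The term $(1-1/u)x$ is the whole curvature in the $2\times2$ model, as Eq.\ (\ref{curv}) shows on setting $z=0$. The term $\xi/u$ is due to the other levels, and it carries the power law.

The power law is hard to observe at small flux. At $\kappa\sim t^{-1/2}$ the density corresponding to Eq.\ (\ref{psi}) is of order $t^{3/2}$, while $\mathcal A(t)/\kappa^4$ is of order $t^3$. This suggests that the DF falls in a Gaussian manner by a factor of about $t^{3/2}$ before the power law takes over. That would account for the numerical findings of Ref.\ \cite{BM}, though we have not compared the formulas with those data.

The correlation between current and curvature can be tested independently of its derivation. Since $c=\partial j/\partial\alpha$, each level obeys $2t\,dx/dt=\kappa-x$. The current DF should therefore satisfy the continuity equation $2t\,\partial_tP_t(x)+\partial_xJ=0$, where by Eq.\ (\ref{ximom})
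\[
J=\int(\kappa-x)P_t(x,\kappa)\,d\kappa=-\frac{b_t\,x}{\sqrt{\pi(1+x^2)}}\;\Gamma\big(\tfrac32,t(1+x^2)\big).
\]
Using $2t\,\partial_ta_t=b_t$, one finds that $2t\,\partial_tP_t(x)$ and $-\partial_xJ$ are indeed both equal to
\[
\frac{b_t}{\sqrt\pi}\left[\frac{\Gamma\big(\frac32,t(1+x^2)\big)}{(1+x^2)^{3/2}}-2t^{3/2}x^2e^{-t(1+x^2)}\right].
\]

Our proofs concern the Gaussian ensemble (\ref{ham}). Their application to a diffusive ring with $E_c\gg\Delta$ rests on the usual assumption of random matrix universality, which is not proved here.

\appendix

\section{Second moment of the determinant}
\label{aA}

We need the asymptotics of $F_n(E)=\langle d^2\rangle$ and of $\langle d^2\tr GG^T\rangle$. A generating function for $F_n$ appears in Refs.\ \cite{SI,LBB}. We give a short derivation in a form suited to any bulk energy.

The covariance is $\langle H'_{kl}H'_{k'l'}\rangle=v_+\delta_{kl'}\delta_{lk'}+v_-\delta_{kk'}\delta_{ll'}$, with $v_\pm=1\pm\alpha^2$. Regard the $n^2$ entries as independent variables, and let $D=\frac12\sum_{k,l}\partial^2/\partial(H'_{kl})^2$. By Wick's theorem, a polynomial is averaged by applying $e^{v_-D}$ and then averaging over the GUE of variance $v_+$.

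A minor is affine in each entry. Hence $D$ maps a squared minor to the sum of the squares of its minors of one order less. In particular $Dd^2=d^2\tr GG^T$, so that
\begin{equation}
\langle d^2\tr GG^T\rangle=\partial F_n/\partial v_- .
\label{dF}
\end{equation}
More generally, $D^ld^2$ is $(l!)^2$ times the sum of all squared minors of $E-H'$ of order $n-l$. The GUE is invariant under conjugation by diagonal phases, so only the $\binom nl$ principal minors survive the average.

For a $k\times k$ GUE matrix of unit variance, the mean squared characteristic polynomial is $k!\sqrt{2\pi}\,e^{E^2/2}\rho_{k+1}(E)$. Here
\[
\rho_k(E)=\frac{e^{-E^2/2}}{\sqrt{2\pi}}\sum_{l<k}\frac{\mathrm{He}_l(E)^2}{l!}
\]
is the GUE density of states \cite{Mehta}. Therefore
\begin{equation}
F_n(E)=n!\,v_+^n\sqrt{2\pi}\,e^{E^2/(2v_+)}\sum_{l=0}^n\Big(\frac{v_-}{v_+}\Big)^l\rho_{n-l+1}\big(E/\sqrt{v_+}\big).
\label{F}
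\end{equation}

We use the classical fact that $k^{-1/2}\rho_k(y\sqrt k)\to\sqrt{4-y^2}/(2\pi)$, uniformly on compact subsets of $(-2,2)$ \cite{Mehta,PS}. It implies
\[
\rho_k\big(E/\sqrt{v_+}\big)=\pi^{-1}(k-E_0^2/4)_+^{1/2}+o(\sqrt N),
\]
uniformly in $k\leq N$ and $E\in I$. For $k\geq E_0^2/4+\delta N$ this is immediate. Smaller $k$ are covered because $\rho_k$ increases with $k$ and $\delta>0$ is arbitrary.

Put $l=\nu^2(1-y^2)$. Then $(v_-/v_+)^l\to e^{-t(1-y^2)}$, and the sum in Eq.\ (\ref{F}) is a Riemann sum, equal to
\[
\frac{2\nu^3}\pi\left[\int_0^1y^2e^{-t(1-y^2)}dy+o(1)\right].
\]
The derivative in Eq.\ (\ref{dF}) inserts a factor $l/v_-$ into the sum. Note also that $\alpha^2(E^2-E_0^2)\to0$ on $I$. We conclude that, uniformly in $E\in I$,
\begin{gather}
e^{-E^2/2}F_n(E)=K_N[1+o(1)],\qquad F_{n-k}\leq CN^{-k}F_n\quad(0\leq k\leq4),
\label{F1}\\
\frac{\langle d^2\tr GG^T\rangle}{\nu^2F_n}\longrightarrow
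\frac{\int_0^1(1-y^2)\,y^2e^{ty^2}dy}{\int_0^1y^2e^{ty^2}dy}=2\omega ,
\label{F2}
\end{gather}
where $K_N$ does not depend on $E$. The last equality agrees with Eq.\ (\ref{coef}), because integration by parts gives
\[
2t\int_0^1y^2e^{ty^2}dy=b_t,\qquad 2t\int_0^1y^4e^{ty^2}dy=e^t-\frac{3b_t}{2t}.
\]
Equation (\ref{F2}) also shows that $\omega$ decreases from $1/5$ to $0$ as $t$ grows.

\section{Rotational invariance of the resolvent block}
\label{aB}

Here we prove Lemma \ref{l1}. The invariance to be established is that of the scattering matrix $\mathcal S=(1-ig)/(1+ig)$ under $\mathcal S\to V\mathcal SV^T$ with $V$ unitary. For pure symmetry and without a determinant weight, such an invariance is familiar from the matrix Cauchy law of resolvent blocks \cite{Brouwer,FKN}. We obtain it in the crossover, and with the weight, by a Gaussian integration by parts.

{\em A bound on minors.} Let $W'$ be an independent copy of $W$. Put
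\[
U=(W,W'),\qquad \mathcal G=U^TGU/\nu,\qquad \mathcal D^2=d^2\det(1+\mathcal G^2).
\]
By the Cauchy--Binet formula, $\det(1+\mathcal G^2)$ is the sum of the squared moduli of all minors of the Hermitian $4\times4$ matrix $\mathcal G$, including the empty minor $1$. Thus $\mathcal D$ bounds $d$ times any minor, and $|X|\leq C\mathcal D$. On the other hand,
\[
\det(1+\mathcal G^2)=|\det(1+i\mathcal G)|^2\leq16\sum_J(\det\mathcal G_{JJ})^2,
\]
where only the principal minors appear.

Let $U_J$ consist of $k$ columns of $U$. By Jacobi's identity, $d\det(U_J^TGU_J)$ equals $\det(U_J^TU_J)$ times the determinant of $E-H'$ compressed to the complement of these columns. The columns are real, so the compression of $H'$ belongs to the ensemble (\ref{ham}) of size $n-k$. Averaging over $H'$ alone and using Eq.\ (\ref{F1}), we get
\begin{equation}
\langle\mathcal D^2\rangle_{H'}\leq C\sum_{k=0}^4\nu^{-2k}\|U\|^{4k}F_{n-k}
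\leq CF_n\big(1+\|U\|^2/N\big)^8 .
\label{D}
\end{equation}
Every moment of $\|U\|^2/N$ is bounded in $N$. Hence the masses of the $\mu_N$ are bounded.

{\em An exact identity.} Write $H'=S'+i\alpha A'$ and $\Omega=W+i\alpha W'$. For a fixed real symmetric $2\times2$ matrix $P$, consider the vector field
\begin{equation}
\begin{aligned}
\delta S'&=\frac{WPW^T}\nu,&\qquad \delta A'&=\frac{W'PW^T-WPW'^T}{2\nu},\\
\delta W&=-\frac{S'WP}{2\nu},& \delta W'&=-\frac{A'WP}{2\nu}.
\end{aligned}
\label{flow}
\end{equation}
Equivalently, $\delta H'=(\Omega PW^T+WP\Omega^\dagger)/(2\nu)$ and $\delta\Omega=-H'WP/(2\nu)$. The field preserves the Gaussian exponent
\[
\tfrac14\tr S'^2+\tfrac12\tr W^TW+\tfrac14\tr A'^TA'+\tfrac12\tr W'^TW' .
\]
Indeed, the variations of the first two terms are $\pm\tr(W^TS'WP)/(2\nu)$, and those of the last two are $\pm\tr(W'^TA'WP)/(2\nu)$. The divergence of the field comes from $\delta W$ alone, and equals $-\tr S'\tr P/(2\nu)$.

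Define
\[
\tilde g=\Omega^\dagger G\Omega/\nu-\eta,\qquad g'=W^TG\Omega/\nu-\eta,
\]
and let $\tilde X$ be given by Eq.\ (\ref{TR}) with $\tilde g$ in place of $g$. The components of $\tilde X$ are combinations of bordered determinants, hence polynomials in the Gaussian variables. They depend on $E$ only through $E-H'$.

Let $\Phi$ be homogeneous of degree two on $\mathbb R^6$ and smooth away from the origin, and write $\tilde\Phi=\Phi(\tilde X)$. Integrate by parts, first along the field and then in the diagonal entries of $S'$:
\[
\langle\delta\tilde\Phi\rangle=\frac{\tr P}{2\nu}\langle\tilde\Phi\tr S'\rangle=-\frac{\tr P}\nu\,\partial_E\langle\tilde\Phi\rangle .
\]
This may be rewritten as
\begin{equation}
e^{-E^2/2}\Big\langle\delta\tilde\Phi+\frac E\nu\,\tilde\Phi\tr P\Big\rangle
=-\frac{\tr P}\nu\,\partial_E\Big[e^{-E^2/2}\langle\tilde\Phi\rangle\Big].
\label{ward}
\end{equation}

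{\em Action of the field on $\tilde X$.} Put $\eta'=(E-E_0)/\nu$ and
\[
Y=P(g'+\eta),\qquad M=PW^T\Omega/\nu^2-(\eta+\eta')Y .
\]
From $\delta G=G\,\delta H'\,G$ and $H'G=EG-1$ one finds
\[
\delta d=-\tfrac12d\tr Y+\text{c.c.},\qquad
\delta\tilde g=\tfrac12(\tilde gY+M)+\text{h.c.}
\]
For $2\times2$ matrices the adjugate is $\adj Y=\tr Y-Y$. Consequently
\begin{equation}
\delta(d\tilde g)=\tfrac12d\,(M-\tilde g\adj Y)+\text{h.c.},\qquad
\delta(d\det\tilde g)=\tfrac12d\tr(M\adj\tilde g)+\text{c.c.}
\label{var}
\end{equation}

The only terms quadratic in $G$ contain $\tilde g\adj g'$ or $g'\adj\tilde g$. Each entry of these two matrices is a $2\times2$ determinant, formed from a row of $\tilde g$ and a row of $g'$. By the Cauchy--Binet formula, every component of $\tilde X$ and of $\delta\tilde X$ is therefore $d$ times a linear combination of minors of $\mathcal G$. The coefficients are polynomial in $\alpha,\eta,\eta'$ and affine in $W^T\Omega/\nu^2$ and its adjoint.

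In these coefficients, replace $\alpha$ and $\eta'$ by zero, and replace $W^T\Omega$ by $N=\nu^2(1+\eta^2)$. The error is $O(\vartheta\mathcal D)$, where
\[
\vartheta=\alpha+|\eta'|+\|W^T\Omega/N-1\| .
\]
After the replacement $g'=\tilde g=g$ and $M=P-\eta Pg$. Equation (\ref{var}) then yields
\begin{equation}
\tilde X=X+O(\vartheta\mathcal D),\qquad
\delta\tilde X=\Lambda_PX-\eta\,(\tr P)X+O(\vartheta\mathcal D),
\label{lin}
\end{equation}
where the linear map $\Lambda_P$ acts as
\[
d\mapsto-d\tr(Pg),\qquad dg\mapsto dP-d\det g\,\adj P,\qquad d\det g\mapsto d\tr(P\adj g).
\]
In the coordinates (\ref{TR}) these maps generate rotations:
\begin{equation}
\begin{aligned}
P&=1:&\quad &T\mapsto2iT;\\
P&=\sigma_k\ \ (k=1,3):& &R_0\mapsto-2R_k,\quad R_k\mapsto2R_0 .
\end{aligned}
\label{rot}
\end{equation}
The components not shown are mapped to zero.

{\em The limit.} The gradient of $\Phi$ is Lipschitz, $X\cdot\nabla\Phi=2\Phi$, and $E/\nu=2\eta+\eta'$. Hence Eq.\ (\ref{lin}) gives
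\[
\delta\tilde\Phi+\frac E\nu\,\tilde\Phi\tr P=\nabla\Phi(X)\cdot\Lambda_PX+O(\vartheta\mathcal D^2).
\]
By Eq.\ (\ref{D}), $\langle\vartheta\mathcal D^2\rangle\leq C(N^{-1/2}+|I|/\nu)F_n=o(F_n)$.

Integrate Eq.\ (\ref{ward}) over $I$ and divide by $K_N|I|$. The right side leaves only boundary terms. By Eqs.\ (\ref{F1}) and (\ref{D}) these are $O(1/(\nu|I|))$, which tends to zero. Every limit point $\mu$ thus satisfies
\[
\int\nabla\Phi\cdot\Lambda_PX\,d\mu=0 .
\]
Any smooth function on $S^1\times S^3$ extends to such a $\Phi$, and the fields (\ref{rot}) are tangent to this manifold. Therefore $\mu$ is invariant under rotations of $T$ at fixed $R$, and under $SO(3)$ acting on $(R_0,R_1,R_3)$. The first invariance gives the product structure. The second gives $m_{00}=m_{11}=m_{33}$, and $m_{kl}=0$ for $k\neq l$.

Finally, $d=(\Re T+R_0)/2$, and $\int d^2\,d\mu=1$ by the definition (\ref{mu}). This is the second relation in Eq.\ (\ref{mom}). Also $dg_{12}=(R_1-iR_2)/2$, while the average of $g_{12}^2$ over $W$ is $\nu^{-2}\tr GG^T$. Equation (\ref{F2}) then gives $(m_{11}-m_{22})/4=2\omega$, which is the third relation. Lemma \ref{l1} is proved.

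\section{Moments of the curvature at finite $N$}
\label{aC}

\begin{theorem}
\label{t2}
Let $N\geq3$, $\alpha>0$ and $m>0$, and let $I$ be any interval of positive length. Then $\langle\sum_{\epsilon\in I}|c|^m\rangle$ is finite if and only if $m<3$.
\end{theorem}

Suppose first that $m<3$. By Eq.\ (\ref{pert}), the curvature of a level $\epsilon_k$ satisfies
\[
|c|\leq\frac{2\|A\|^2}{\min_{l\neq k}|\epsilon_k-\epsilon_l|},\qquad \|A\|\leq\frac{\|H\|}\alpha .
\]
The density of $H$ is at most $C\exp(-\tr H^2/C)$, where $C$ may now depend on $N$ and $\alpha$. On passing to eigenvalues, Weyl's formula supplies a factor $(\epsilon_k-\epsilon_l)^2$. The only singularities are then $|\epsilon_k-\epsilon_l|^{2-m}$, and they are integrable.

Now let $m\geq3$, and use Eq.\ (\ref{exact}) with $f=|c|^m$. The integrand is nonnegative, so we may integrate over $j$ first. Put $y=j/(2\alpha)-z^TG\bar z$. By Eq.\ (\ref{curv}), near $y=0$ the integrand behaves as a positive multiple of
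\[
\big|z^TG(r\bar z-z)\big|^{2m}\,|y|^{2-m},
\]
provided that the first factor is not zero. In that case the integral over $j$ diverges.

The expression $z^TG(r\bar z-z)$ is a polynomial in $\Re z$ and $\Im z$. For real $z$ it equals $(r-1)z^T(\Re G)z$. Here $r<1$, and $\Re G\neq0$ almost surely, since otherwise $E-H'$ would be purely imaginary. So the polynomial does not vanish identically. As $z$ has a density on $\mathbb C^n$ with $n\geq1$, the polynomial is almost surely nonzero. This proves the theorem.

For $N=2$ there is no vector $z$. The singularity is then absent, and all the moments are finite, in agreement with the $2\times2$ calculation of Ref.\ \cite{KB}.

\section{Limits of pure symmetry}
\label{aD}

{\em GOE}; $t\to0$. By Eq.\ (\ref{rig}), $u\to\infty$ in probability. The variables $x$ and $\xi$ remain tight, by Eqs.\ (\ref{px}) and (\ref{cond}). Hence $\kappa-x\to0$, and in the sense of weak convergence
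\begin{equation}
P_t(x,\kappa)\to\frac{\delta(\kappa-x)}{2(1+\kappa^2)^{3/2}} .
\end{equation}
The limiting law has $\langle|\kappa|\rangle=1$ and $\langle\kappa^2\rangle=\infty$.

{\em GUE}; $t\to\infty$. Now $u\to1$ and $x\to0$ in probability, and $\omega\to0$. Hence $\kappa-\xi\to0$. The natural variable for the current is $\hat\jmath=\sqrt{2t}\,x=j-\alpha E_0$, and Eq.\ (\ref{main}) gives
\begin{equation}
P_t(\hat\jmath,\kappa)\to\frac{e^{-\hat\jmath^{\,2}/2}}{\sqrt{2\pi}}\;\frac2{\pi(1+\kappa^2)^2} .
\end{equation}
The limiting law has $\langle|\kappa|\rangle=2/\pi$ and $\langle\kappa^2\rangle=1$.

The two curvature DF's are the Zakrzewski--Delande laws for $\beta=1$ and $\beta=2$ \cite{ZD,Oppen,FS1}. Current and curvature are proportional to each other at the orthogonal end of the crossover, and independent at the unitary end.

\begin{thebibliography}{99}
\bibitem{Thouless} D.~J. Thouless, Phys. Rep. {\bf 13}, 93 (1974).
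\bibitem{AM} E. Akkermans and G. Montambaux, Phys. Rev. Lett. {\bf 68}, 642 (1992).
\bibitem{PM} A. Pandey and M.~L. Mehta, Commun. Math. Phys. {\bf 87}, 449 (1983).
\bibitem{DM} N. Dupuis and G. Montambaux, Phys. Rev. B {\bf 43}, 14390 (1991).
\bibitem{KB} A. Kamenev and D. Braun, J. Phys. I France {\bf 4}, 1049 (1994). We refer to the text of arXiv:cond-mat/9310062.
\bibitem{Gaspard} P. Gaspard, S.~A. Rice, H.~J. Mikeska and K. Nakamura, Phys. Rev. A {\bf 42}, 4015 (1990).
\bibitem{ZD} J. Zakrzewski and D. Delande, Phys. Rev. E {\bf 47}, 1650 (1993).
\bibitem{Oppen} F. von Oppen, Phys. Rev. Lett. {\bf 73}, 798 (1994); Phys. Rev. E {\bf 51}, 2647 (1995).
\bibitem{FS1} Y.~V. Fyodorov and H.-J. Sommers, Z. Phys. B {\bf 99}, 123 (1995).
\bibitem{FS2} Y.~V. Fyodorov and H.-J. Sommers, Phys. Rev. E {\bf 51}, R2719 (1995); arXiv:cond-mat/9412108.
\bibitem{THSA} N. Taniguchi, A. Hashimoto, B.~D. Simons and B.~L. Altshuler, Europhys. Lett. {\bf 27}, 335 (1994); arXiv:cond-mat/9404026.
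\bibitem{LBB} S.~A. van Langen, P.~W. Brouwer and C.~W.~J. Beenakker, Phys. Rev. E {\bf 55}, R1 (1997); arXiv:cond-mat/9609100.
\bibitem{SI} H.-J. Sommers and S. Iida, Phys. Rev. E {\bf 49}, R2513 (1994).
\bibitem{BM} D. Braun and G. Montambaux, Phys. Rev. B {\bf 50}, 7776 (1994).
\bibitem{Mont} G. Montambaux, {\em Spectral Fluctuations in Disordered Metals}, arXiv:cond-mat/9602071.
\bibitem{KZZ} P. Kunstman, K. \.Zyczkowski and J. Zakrzewski, {\em Nonuniversality in Level Dynamics}, arXiv:chao-dyn/9611019.
\bibitem{Mehta} M.~L. Mehta, {\em Random Matrices}, 2nd ed. (Academic Press, New York, 1991).
\bibitem{French} J.~B. French, V.~K.~B. Kota, A. Pandey and S. Tomsovic, Ann. Phys. (N.Y.) {\bf 181}, 198 (1988).
\bibitem{PS} L. Pastur and M. Shcherbina, {\em Eigenvalue Distribution of Large Random Matrices} (American Mathematical Society, Providence, 2011).
\bibitem{Brouwer} P.~W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
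\bibitem{FKN} Y.~V. Fyodorov, B.~A. Khoruzhenko and A. Nock, J. Phys. A {\bf 46}, 262001 (2013); arXiv:1304.4368.
\end{thebibliography}

\end{document}
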